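# The Joseph Ideals of a Quantum Group: Classification, Short-Root Ideals and Evaluation Homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the completely prime primitive ideals of $U_q(\mathfrak g)$ whose quotients have positive Gelfand–Kirillov dimension not exceeding the dimension of the minimal nilpotent orbit. Here $\mathfrak g$ is any simple Lie algebra not of type $A$, and $q$ is any nonzero complex number which is not a root of unity. Up to twists by characters, exactly one of these ideals deforms the Joseph ideal. In types $B_n$, $F_4$ and $G_2$ there is exactly one more, attached to the highest short root, so that Joseph's uniqueness theorem fails in precisely these types.

The quotient algebras carry evaluation homomorphisms from the untwisted and twisted quantum affine algebras, including the exceptional ones.

## 1 Introduction

The oscillator representation and the space of solutions of the wave equation are examples of minimal representations. Their annihilators are governed by a theorem of Joseph [1, 2]. If $\mathfrak g$ is simple and not of type $A$, then $U(\mathfrak g)$ has exactly one completely prime primitive ideal $J_0$ whose quotient has the least positive Gelfand–Kirillov dimension. This dimension is $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. The ideal $J_0$ is maximal, and under the adjoint action

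$$U(\mathfrak g)/J_0\cong\bigoplus_{l\ge0}V(l\theta),\tag{1.1}$$

where $\theta$ is the highest root.

In this paper we solve the corresponding problem for $U_q(\mathfrak g)$. Formal deformation supplies one candidate. It does not show that there are no others, and it does not cover algebraic values of $q$.

The basic tool is the locally finite part of $U_q(\mathfrak g)$, studied by Joseph and Letzter [4]. The closest results known to us are the following. Futorny and Liu [10] studied the smallest Gelfand–Kirillov dimensions of simple highest weight modules at generic $q$. Mudrov and collaborators [11] quantized the semisimple conjugacy classes of the classical groups and of $G_2$ on highest weight modules, for generic $q$. Hayashi [13] constructed $q$-oscillator representations. We know of no earlier quantum version of the classification.

Our result (Theorem 6.1) holds for every $q$ which is not a root of unity. There is an ideal $J_\theta$ with the decomposition (1.1). If $\mathfrak g$ has two root lengths there is a second ideal $J_{\theta_s}$, in which the highest short root $\theta_s$ replaces $\theta$. It quantizes $S^{2n}$, $\mathbb HP^{n-1}$, $\mathbb OP^2$ or $S^6$, and it meets Joseph's dimension bound in types $B_n$, $F_4$ and $G_2$. Up to twists there are no other solutions.

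One relation found in the proof is the commutation rule of an affine simple root. It gives an analogue of Jimbo's evaluation homomorphism [12], with values in these quotients, for every affine type other than $A_n^{(1)}$ and $A_2^{(2)}$ (Theorem 6.2). Oscillator constructions for several classical affine types are in ref.s [14]. A homomorphism from the Yangian onto $U(\mathfrak g)/J_0$ is given in ref. [15].

Section 2 fixes the notation and reduces the problem to the locally finite part. Sections 3 and 4 prove uniqueness for a class of ideals that we call of rank one, and Section 5 constructs them. The two main theorems are in Section 6, and the outcome is listed in Table 1. Appendix A collects the properties of the braiding.

## 2 The algebra $U_q(\mathfrak g)$ and its locally finite part

Let $\mathfrak g$ be simple of rank $n$ and not of type $A$. We count $B_2$ as type $B$ and use Bourbaki's numbering. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $Q\subset P$ for their lattices and $G$ for the simply connected group. Short roots have $(\alpha,\alpha)=2$, and $\mu^\vee=2\mu/(\mu,\mu)$.

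The ground field $\mathbf k$ is algebraically closed of characteristic zero. We fix $t\in\mathbf k^\times$, not a root of unity, and put $q=t^d$, where $d$ clears the denominators of all exponents below.

The algebra $U=U_q(\mathfrak g)$ is generated by $E_i,F_i$ and $K_\mu$ $(\mu\in P)$, with $K_i=K_{\alpha_i}$ and the conventions of ref. [7]. The adjoint action is

$$E_i\triangleright x=E_ix-K_ixK_i^{-1}E_i,\qquad F_i\triangleright x=(F_ix-xF_i)K_i,\qquad K_\mu\triangleright x=K_\mu xK_\mu^{-1}.\tag{2.1}$$

For dominant $\lambda$, let $V(\lambda)$ be the simple module of type 1. By a *module algebra* we mean an algebra which is a sum of such modules and has a $U$-linear product $m$. A nonzero product of highest vectors is then a highest vector.

Let $c$ be the braiding of Appendix A. Using an invariant pairing, define $\iota:V(\lambda)\otimes V(\lambda)^*\to U$ by its action on modules:

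$$\iota(x\otimes x')\,w=(\langle\,,\rangle\otimes{\rm id})\big(x\otimes c^2(x'\otimes w)\big).$$

We recall the following facts [4, 5, 6].

**(F1)** The map $\iota$ is injective and $U$-linear, with image $\mathcal F(\lambda)=U\triangleright K_{-2\lambda}$. The locally finite part of $U$ is $\mathcal F=\bigoplus\mathcal F(\lambda)$. If $x,x'$ have weights $\nu,-\nu$, then $\iota(x\otimes x')$ acts on a highest vector as $\langle x,x'\rangle K_{-2\nu}$. For $\nu=\lambda$ these two elements of $U$ are equal.

**(F2)** $\mathcal F(\lambda)\mathcal F(\mu)$ is the sum of the $\mathcal F(\nu)$ with $V(\nu)\subset V(\lambda)\otimes V(\mu)$.

**(F3)** $U=\bigoplus_{\mu\in P/2P}\mathcal F[K_{2P}]\,K_\mu$, where $\mathcal F[K_{2P}]$ is obtained by inverting the $K_{-2\lambda}$.

**(F4)** For indeterminate $t$, the product induced on $\bigoplus V(\lambda)\otimes V(\lambda)^*$ is regular at $t=1$. Its value there is $\mathbb C[G]$ with the conjugation action, $x\otimes x'$ being the function $g\mapsto\langle x,gx'\rangle$.

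For an ideal $J$ of $U$ we denote by $A_J$ the image of $\mathcal F$ in $U/J$. It is a module algebra with weights in $Q$.

**Note 2.1:** Let $\chi$ be a character of $P$ with $\chi^2=1$ on $Q$. The *twist* $\tau_\chi$ is the automorphism

$$K_\mu\mapsto\chi(\mu)K_\mu,\qquad E_i\mapsto E_i,\qquad F_i\mapsto\chi(\alpha_i)F_i .$$

It commutes with $\triangleright$ and acts on $\mathcal F(\lambda)$ by $\chi(\lambda)^{-2}$. Every character of $P/Q$ has the form $\chi^{-2}$.

**Note 2.2:** Let $J$ have infinite codimension. Then some $E_i$ or $F_i$ is not in $J$. Since $E_iK_{-2\omega_i}$ and $F_iK_iK_{-2\omega_i}$ lie in $\mathcal F$, the module $A_J$ is nontrivial, and its weights span $P\otimes\mathbb Q$. So for dominant $\lambda\ne0$ the element $K_{-2\lambda}$ is not central in $U/J$, and therefore not invariant. In particular, some nontrivial constituent of $V(\lambda)\otimes V(\lambda)^*$ occurs in $A_J$.

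All domains below have finite Gelfand–Kirillov dimension and are therefore Ore domains.

**Proposition 2.1:** *Let $J$ have infinite codimension and let $A_J$ be a domain. Then $J$ is completely prime, $J=U(J\cap\mathcal F)$, and every nonzero ideal of $U/J$ meets $A_J$ nontrivially. Moreover ${\rm GKdim}\,U/J={\rm GKdim}\,A_J$.*

*Proof:* Put $B=A_J[K_{2P}]$. By (F3),

$$\tilde B:=U/U(J\cap\mathcal F)=\bigoplus_{\mu\in P/2P}BK_\mu .$$

For a nonzero weight vector $x\in A_J$, let ${\rm val}(x)$ be the lexicographically largest $(a_1,\dots,a_n)$ such that $E_n^{a_n}\cdots E_1^{a_1}\triangleright x\neq0$. The $q$-binomial coefficients are nonzero and $A_J$ is a domain, so the Leibniz rule gives ${\rm val}(xy)={\rm val}(x)+{\rm val}(y)$. The value of a sum is at most the largest value of its terms.

The element $K_{-2\omega_i}$ is killed by $E_i^2$ and by $E_{i'}$ for $i'\neq i$. By Note 2.2 it is not killed by $E_i$. Hence the vectors ${\rm val}(K_{-2\omega_i})$ form a unitriangular matrix, and $\lambda\mapsto{\rm val}(K_{-2\lambda})$ extends to an isomorphism $\ell:P\to\mathbb Z^n$.

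Extend val to the weight vectors of $B$, and set ${\rm val}(bK_\mu)={\rm val}(b)-\ell(\mu)/2$. The nonzero components of a weight vector of $\tilde B$ then have distinct values, since these differ modulo $\mathbb Z^n$. In a product of two weight vectors, the product of the leading components has strictly larger value than every other term, so it cannot cancel. As $\tilde B$ is graded by the orderable group $Q$, it is a domain.

The algebra $\tilde B$ is a finitely generated module over the Ore domain $B$. So any $x\neq0$ in $\tilde B$ satisfies a relation $\sum b_lx^l=0$ with $b_l\in B$ and $b_0\ne0$. Thus every nonzero ideal of $\tilde B$ meets $B$, and hence $A_J$, nontrivially. It follows that $\tilde B=U/J$. Finally, the growth is unchanged by a finite extension and by inverting normal elements which act diagonally. Q.E.D.

## 3 Ladder algebras

Let $\omega\ne0$ be dominant. A **ladder of step $\omega$** is a module algebra

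$$A=\bigoplus_{l\ge0}U\triangleright e^l,$$

where $e$ is a non-nilpotent highest vector of weight $\omega$.

The index $l$ defines a filtration of $A$, whose graded algebra is the Cartan algebra $\mathcal C_\omega$ of Appendix A. So $A$ is a domain, generated by $V=U\triangleright e\cong V(\omega)$. Weyl's dimension formula gives

$${\rm GKdim}\,A=1+\#\{\text{positive roots not orthogonal to }\omega\}.\tag{3.1}$$

For $\omega=\theta$ this is $2h^\vee-2$. A nonzero $U$-stable ideal of $A$ contains a power of $e$, and so has finite codimension.

For the rest of this section $\omega$ is $\theta$ or $\theta_s$. Then $V$ is self-dual, and $\omega$ is a multiple of a single fundamental weight $\omega_j$. Let $f\in V$ be a lowest vector, normalize the invariant form by $\langle e,f\rangle=1$, and put

$$p=q^{-(\omega,\omega)}.$$

We call $(B_n,\theta_s)$ the **quadric case**. There $\alpha_j$ is not a weight of $V$. In all other cases it is a weight of multiplicity one.

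Let $Y$ be the space of zero weight vectors of $V$ killed by all $E_i$ with $i\neq j$. The operator $E_j$ embeds $Y$ in $V_{\alpha_j}$. A highest vector of weight $\omega$ in $V\otimes V$ is determined by its component in $e\otimes V_0$, and this component lies in $e\otimes Y$. Hence $V$ occurs at most once in $V\otimes V$, and does not occur in the quadric case.

Let $R$ be the kernel of $V\otimes V\to V(2\omega)$. In a ladder,

$$m(r)=\psi(r)+\gamma\langle r\rangle\qquad(r\in R),\tag{3.2}$$

where $\psi:R\to V$ is $U$-linear, $\gamma\in\mathbf k$, and $\langle r\rangle$ is the value of the form. Since $\mathcal C_\omega$ is quadratic, (3.2) is a presentation of $A$. Rescaling $V$ by $\zeta$ replaces $(\psi,\gamma)$ by $(\zeta\psi,\zeta^2\gamma)$.

The next lemma uses associativity in degree three, as Braverman and Joseph [3] did for $U(\mathfrak g)$.

**Lemma 3.1:** *Outside the quadric case there is a tensor $w\in(R\otimes V)\cap(V\otimes R)$ with*

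$$w':=({\rm id}\otimes\langle\,,\rangle-\langle\,,\rangle\otimes{\rm id})\,w\neq0 .$$

*In every ladder of step $\omega$,*

$$\gamma\,w'=\psi\big((\psi\otimes{\rm id}-{\rm id}\otimes\psi)\,w\big).\tag{3.3}$$

*Proof:* Let $u=E_jf$, and choose $u'\in V_0$ with $E_ju'\ne0$. By (A.1),

$$r:=(c-q^{(\omega,\omega)})(u\otimes u')=u'\otimes u-q^{(\omega,\omega)}u\otimes u'+a_0\,E_ju'\otimes f,\qquad a_0\neq0 .$$

This tensor lies in $R$. Its weight $\alpha_j-\omega$ is nonzero, so $\langle r\rangle=0$. Write its three terms as $\sum x_k\otimes x_k'$.

For $x\in V$ of weight $\nu$ put $\sigma(x)=q^{(\nu-\omega,\omega)}$ and $\hat x=x\otimes e-\sigma(x)\,e\otimes x$. By (A.3), $\hat x\in R$. The number $\sigma_0=\sigma(x_k)\sigma(x_k')$ is independent of $k$, and

$$w:=\sum x_k\otimes\widehat{x_k'}+\sigma_0\,e\otimes r=r\otimes e-\sum\sigma(x_k')\,\widehat{x_k}\otimes x_k' .$$

So $w$ lies in both $V\otimes R$ and $R\otimes V$.

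We have $\langle\hat x\rangle=0$ unless $x$ has weight $-\omega$. Among the $x_k,x'_k$ only the factor $f$ has this weight, so $w'=a_0\langle\hat f\rangle E_ju'$. Now $c(f\otimes e)=p\,e\otimes f$, and by (A.2) the braiding multiplies the form by $\pm q^{-\kappa(\omega)}$. Therefore

$$\langle\hat f\rangle=\langle f,e\rangle-p^2=p\,\big(\pm q^{\kappa(\omega)}-q^{-(\omega,\omega)}\big)\ne0 .$$

Finally, multiply out $w$ in the two possible ways by (3.2). The terms of degree two show that $(\psi\otimes{\rm id}-{\rm id}\otimes\psi)w\in R$. The terms of degree one give (3.3). Q.E.D.

**Proposition 3.2:** *Up to isomorphism there is at most one ladder of step $\omega$ other than $\mathcal C_\omega$. Outside the quadric case it has $\psi\neq0$ and no nontrivial $U$-linear automorphism. In the quadric case $e\mapsto-e$ defines such an automorphism.*

*Proof:* Outside the quadric case $\psi$ determines $\gamma$ by (3.3), and $\psi=0$ gives $\mathcal C_\omega$. A nonzero $\psi$ is unique up to rescaling, and only the trivial rescaling fixes it. In the quadric case $\psi=0$, and the same reasoning applies to $\gamma$. Q.E.D.

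## 4 Ideals of rank one

We say that an ideal $J$ of infinite codimension has **rank one** if $A_J$ is a multiplicity free domain whose highest weights lie on one ray.

**Theorem 4.1:** *If $J$ has rank one, then $A_J$ is a ladder of step $\omega\in\{\theta,\theta_s\}$, and it is not $\mathcal C_\omega$. If in addition $J$ annihilates a nonzero highest weight module, then for some $a\neq0$*

$$m\circ(c^{-1}-1)=a\,(\iota-\langle\,,\rangle)\quad\text{on }V\otimes V,\tag{4.1}$$

$$fe-p\,ef=pa\,(K_{-2\omega}-1).\tag{4.2}$$

*Proof:* Put $A=A_J$, and let $D$ be its skew field of fractions. By Proposition 2.1, $D$ lies in the skew field of fractions of $U/J$. It is stable under (2.1), because $E_i$ and $F_i$ act as skew derivations.

**The step.** The highest weights of $A$ generate a group $\mathbb Z\omega$, with $\omega\in Q$ dominant. Thus $A=\bigoplus_{l\in\Sigma}V(l\omega)$ for a submonoid $\Sigma\subset\mathbb N$.

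Products of highest vectors with equal total weight are proportional. So the subgroup of $D^\times$ generated by the highest vectors is a central extension of $\mathbb Z\omega$ by $\mathbf k^\times$. Choose $e$ of weight $\omega$ in this group. Then the $e^l$, $l\in\Sigma$, are the highest vectors of $A$, and ${\rm gr}\,A\subset\mathcal C_\omega$.

Let $\lambda$ be dominant and let $K_{-2\lambda}$ have degree $l$. We have $K_{-2\lambda}e=q^{-2(\lambda,\omega)}eK_{-2\lambda}$. By (A.3) its symbol commutes with $e$ up to the factor $q^{-l(\omega,\omega)}$. Comparing the two on a power of $e$ which lies in $A$, we get

$$\deg K_{-2\lambda}=(\lambda,\omega^\vee).\tag{4.3}$$

Hence $\omega^\vee$ lies in the coroot lattice.

The shortest nonzero vectors of a root lattice are its short roots. Applying this to $\omega$ and to $\omega^\vee$ gives $2\le(\omega,\omega)\le(\theta,\theta)$, and $\omega$ is a root if either bound is attained. The lattice $Q$ is even, and in type $G_2$ it has no vector of norm $4$. So $\omega$ is a dominant root, that is, $\theta$ or $\theta_s$.

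**A ladder containing $A$.** Let $x\in D$ be a nonzero weight vector killed by all $E_i$. The nonzero space $\{x'\in A:xx'\in A\}$ is stable under the $E_i$ and $K_\mu$, so it contains some $e^l$. Then $xe^l$ is a highest vector of $A$. Hence $x$ is proportional to an integer power of $e$.

Fix $i$, and let $A^{(i)}$ be the span of the vectors $F_i^k\triangleright e^l$ with $l\in\Sigma$, $k\geq0$. The weight $l\omega-k\alpha_i$ does not occur in degrees below $l$, because $\omega$ involves every simple root and $n\ge2$. So $A^{(i)}$ is a subalgebra, and passing to symbols embeds it in $\mathcal C_\omega$ compatibly with $F_i$ and $K_i$.

This embedding extends to the skew fields of fractions and sends $e$ to the generator of $\mathcal C_\omega$. Therefore $F_i^{(\omega,\alpha_i^\vee)+1}\triangleright e=0$ for all $i$, and $V=U\triangleright e\cong V(\omega)$. By the previous paragraph, the subalgebra $\tilde A\subset D$ generated by $V$ is a ladder. It contains $A$.

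Suppose that $\tilde A\cong\mathcal C_\omega$. The argument for (4.3) then applies to each homogeneous component of $K:=K_{-2\omega}$, so $K$ is homogeneous of degree two. This contradicts $1\in\mathcal F(\omega)\mathcal F(\omega)$. Thus $\tilde A\not\cong\mathcal C_\omega$.

**The relation.** The element $K=\iota(e\otimes f)$ has degree two, and the degree two part of $\iota$ is a multiple of the Cartan product. Both $K$ and $ef$ are killed by $E_i$ for $i\ne j$. So

$$K=h\,(ef+y_1+\text{const}),\qquad h\ne0,\quad y_1\in Y.$$

By (A.3), $y_1e-p\,ey_1=b_1e$ for a scalar $b_1$. The element $y=y_1-b_1/(1-p)$ satisfies $ye=p\,ey$. Write

$$K=h\,(ef+y+b),\qquad b\in\mathbf k.\tag{4.4}$$

Substitute this in $Ke=p^2eK$ and cancel $e$ on the left:

$$fe+py+b=p^2(ef+y+b).\tag{4.5}$$

Eliminating $y$ between (4.4) and (4.5) gives

$$fe-p\,ef=(p-1)(pK/h+b).$$

The vector $e\otimes f$ generates $V\otimes V$, and $c^{-1}(e\otimes f)=p^{-1}f\otimes e$. Consequently

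$$m\circ(c^{-1}-1)=a\,\iota+a'\langle\,,\rangle,\qquad a=\frac{p-1}{h}\ne0,\quad a'=\frac{(p-1)b}{p}.\tag{4.6}$$

**The equality $A=\tilde A$.** Outside the quadric case $\psi\ne0$, and $c^2$ acts on $V\subset V\otimes V$ by $q^{-\kappa(\omega)}\ne1$. So the image of the left side of (4.6) contains $V$, while that of the right side lies in $A$. In the quadric case (4.3) with $\lambda=\omega_n$ gives $1\in\Sigma$. In both cases $V\subset A$.

**The constant term.** Let $v$ be the highest vector of a highest weight module killed by $J$. Choose $x,x'\in V_0$ with $\langle x,x'\rangle=1$, evaluate (4.6) on $x\otimes x'$, and apply the result to $v$. Elements of positive weight kill $v$, and $x,x'$ act on it by scalars. So the left side gives zero, by (A.1). The right side gives $(a+a')v$, by (F1). Hence $a'=-a$. Q.E.D.

**Theorem 4.2:** *Let $J$ be the annihilator of a simple highest weight module $L$, and suppose it has rank one and step $\omega$. Then the ideals of rank one and step $\omega$ are the twists of $J$. Their number is $1$ in the quadric case and $|P/Q|$ otherwise.*

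*Proof:* Let $J'$ be such an ideal. Theorem 4.1 and Proposition 3.2 give a $U$-linear algebra isomorphism $\phi:A_{J'}\to A_J$. The element $\phi(K_{-2\lambda})K_{2\lambda}$ commutes with $A_J$ and with all $K_\mu$. By (F3) it is central in $U/J$, so it acts on $L$ by a scalar $z(\lambda)\neq0$.

Thus $\mathcal F\to A_{J'}\to A_J$ is $z(\lambda)$ times the canonical map on $\mathcal F(\lambda)$. By (F2), $z(\nu)=z(\lambda)z(\mu)$ whenever $V(\nu)\subset V(\lambda)\otimes V(\mu)$. The cases $\nu=\lambda+\mu$ and $V(2\omega_i-\alpha_i)\subset V(\omega_i)^{\otimes2}$ show that $z$ is a character of $P/Q$. By Note 2.1 and Proposition 2.1, $J'$ is a twist of $J$, and the twisted ideal depends only on $z$.

A twist fixes $J$ exactly when it induces an automorphism of $A_J$. Outside the quadric case this forces $z=1$. In the quadric case, apply the argument above with $J'=J$ and $\phi(e)=-e$. It gives a nontrivial $z$ fixing $J$, and $|P/Q|=2$. Q.E.D.

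## 5 Construction of the ideals

For a character $\Lambda$ of $P$, let $L(\Lambda)$ be the simple module with highest vector $v$ and $K_\mu v=\Lambda(\mu)v$.

By ref. [1], $J_0$ annihilates a simple highest weight $\mathfrak g$-module $L_0$ whose highest weight $\lambda_0$ lies in $P\otimes\mathbb Q$ and is not dominant integral. Put

$$\Lambda_\theta(\mu)=q^{(\mu,\lambda_0)}.$$

If there are two root lengths, take the node $k$ given in Table 1. Choose $s$ in the maximal torus of $G$ with $\alpha_i(s)=1$ for $i\ne k$ and $\alpha_k(s)=-1$, or $\alpha_k(s)=e^{2\pi i/3}$ in type $G_2$. Let $M$ be its centralizer and $\rho_M$ the half sum of the positive roots of $M$. Fix a square root of $s$ in the torus and put

$$\Lambda_{\theta_s}(\mu)=\mu(s^{1/2})\,q^{(\mu,\rho_M-\rho)}.$$

This is the base weight of ref. [11].

A finite-dimensional $L(\Lambda)$ has $\Lambda(2\alpha_i)\in q^{\mathbb N(\alpha_i,\alpha_i)}$ for all $i$. So both modules $L(\Lambda_\omega)$ are infinite-dimensional. We define $J_\omega={\rm Ann}\,L(\Lambda_\omega)$.

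**Theorem 5.1:** *For $\mathbf k=\mathbb C$ and every $q$ not a root of unity, $A_{J_\omega}$ is a ladder of step $\omega$.*

We first prove this for $t=e^{\hbar/d}$ over the algebraic closure of $\mathbb C((\hbar))$, and then specialize. Write $A=A_{J_\omega}$ and $L=L(\Lambda_\omega)$.

**Note 5.1:** For $\lambda\ne0$ the image of $\mathcal F(\lambda)$ generates an infinite-dimensional subalgebra of $A$. Indeed, by (F2) this subalgebra contains $K_{-2\nu}$ for some regular dominant $\nu$, and this element has infinitely many eigenvalues on $L$.

### 5.1 The highest root, generic $q$

Drinfeld [8] showed that $U_\hbar(\mathfrak g)\cong U(\mathfrak g)[[\hbar]]$ by an isomorphism which is the identity modulo $\hbar$ and on the Cartan subalgebra. This gives a homomorphism from $U$, taken over $\mathbb C((\hbar))$, to the domain $(U(\mathfrak g)/J_0)((\hbar))$. Let $J'$ be its kernel.

A finite-dimensional space of highest vectors of weight $\mu$ in the target has a basis in $(U(\mathfrak g)/J_0)[[\hbar]]$ with independent reductions modulo $\hbar$. These reductions are classical highest vectors. By (1.1), $A_{J'}$ is therefore multiplicity free with highest weights in $\mathbb N\theta$. Products of its highest vectors are nonzero. These properties survive extension of scalars, and they make ${\rm gr}\,A_{J'}$ a domain.

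The ideal $J'$ kills $L_0((\hbar))$, and hence its subquotient $L$. So $J'$ has rank one, and $A_{J'}$ is a ladder of step $\theta$ by Theorem 4.1. Its quotient $A$ is infinite-dimensional by Note 5.1. Thus $A=A_{J'}$.

### 5.2 The highest short root, generic $q$

As in ref. [11], we use singular vectors whose classical limits are root vectors of $M$. Let $\mathcal O_1\subset\mathbb C(t)$ be the ring of functions regular at $t=1$, and let $e_\beta,f_\beta$ be the root vectors of $\mathfrak g$.

**Lemma 5.2:** *For each simple root $\beta$ of $M$ there is $u\in U^-_{-\beta}$, defined over $\mathcal O_1$, such that $uv=0$ in $L$ and $u=f_\beta$ at $t=1$.*

*Proof:* Up to a nonzero factor, the Shapovalov determinant in depth $\eta$ is

$$\prod_{\beta'>0}\prod_{l\ge1}\Big(\Lambda(2\beta')q^{2(\rho,\beta')}-q^{l(\beta',\beta')}\Big)^{{\rm Par}(\eta-l\beta')},$$

where Par is Kostant's partition function [9]. At a general zero of the factor $(\beta',l)=(\beta,1)$, the Verma module therefore has a singular vector of depth $\beta$. This is a closed condition, so it holds at every zero of that factor. Since $(\rho_M,\beta^\vee)=1$, the weight $\Lambda_{\theta_s}$ is such a zero. Let $uv$ be the singular vector.

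Let $\varphi=(u,\cdot)$ be the corresponding functional on $U^+_\beta$ under the Hopf pairing. By [7, 6.15 and 6.17], the vector $uv$ is singular exactly when

$$\varphi(xE_i)=\Lambda_{\theta_s}(2\alpha_i)\,q^{(\alpha_i,\alpha_i-\beta)}\varphi(E_ix)$$

for all $x$ and $i$. Scale $u$ so that the values of $\varphi$ on the PBW monomials lie in $\mathcal O_1$ and do not all vanish at $t=1$. The reduction $\bar\varphi\neq0$ satisfies $\bar\varphi(xe_\alpha)=\alpha(s)\bar\varphi(e_\alpha x)$ for every positive root $\alpha$.

We claim that $\bar\varphi(e_\beta)\ne0$. Since $\beta$ is simple for $M$, a monomial of weight $\beta$ in two or more root vectors contains some $e_\alpha$ with $\alpha(s)\ne1$. Modulo shorter monomials it equals $e_\alpha x$, and

$$(\alpha(s)-1)\,\bar\varphi(e_\alpha x)=\bar\varphi([x,e_\alpha]).$$

If $\bar\varphi(e_\beta)$ were zero, induction on the length would give $\bar\varphi=0$.

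The PBW bases of $U^-$ and $U^+$ are orthogonal, and corresponding monomials of length $l$ pair to $(q-q^{-1})^{-l}$ times a unit of $\mathcal O_1$ [7, 8.29]. So $u/(q-q^{-1})$ is defined over $\mathcal O_1$ and reduces to a nonzero multiple of $f_\beta$. Q.E.D.

**Upper bound.** Let $v^*\in L^*$ be the coordinate along $v$, and put $\xi(x)=v^*(xv)$ for $x\in A$. If $S$ is the antipode, then

$$\xi(u\triangleright x)=v^*(x\,S(u)v)\qquad(u\in U^-).\tag{5.1}$$

Suppose $\xi$ vanishes on a submodule $W\subset A$. By (5.1), $v^*$ vanishes on the submodule $WL$ of $L$, so $W=0$. Hence composition with $\xi$ embeds ${\rm Hom}_U(V(\mu),A)$ in $V(\mu)_0^*$.

By Lemma 5.2 and (5.1), the image annihilates $u_\beta V(\mu)_\beta$ for each simple root $\beta$ of $M$, where $u_\beta$ is defined over $\mathcal O_1$ and reduces to $f_\beta$. Ranks can only drop at $t=1$. So the multiplicity of $V(\mu)$ in $A$ is at most the dimension of the $M$-invariants in the classical module of highest weight $\mu$. For the four spaces $G/M$ of Table 1, this dimension is $1$ if $\mu\in\mathbb N\theta_s$ and $0$ otherwise [16].

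**Lower bound.** The conjugacy class of $s$ is closed and isomorphic to $G/M$. So some highest vector $\bar e\in\mathbb C[G]$ of weight $\theta_s$ is nonzero on it. By (F4) and complete reducibility, $\bar e$ lifts to a highest vector $e\in\mathcal F$ regular at $t=1$.

By (F1), $\xi$ reduces to evaluation at $s$. The class is irreducible, so $\bar e^{\,l}$ has a nonzero derivative of some order along it at $s$. Thus $\xi$ does not vanish on $U\triangleright e^l$, and $e^l\ne0$ in $A$. With the upper bound, this shows that $A$ is a ladder.

### 5.3 Specialization

Let $t_0\in\mathbb C^\times$ not be a root of unity, and let $\mathcal O\subset\mathbb C(t)$ be its local ring. Write $A^0$ for the algebra $A_{J_\omega}$ at $t=t_0$.

An element $x$ kills $L$ exactly when $v^*(uxu'v)=0$ in the Verma module for all monomials $u,u'$. Hence every relation in $A$ defined over $\mathcal O$ holds in $A^0$.

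Tensor product multiplicities do not depend on $t$, so highest vectors and intertwiners at $t_0$ lift to $\mathcal O$. A linear relation among the lifts can be scaled to lie in $\mathcal O$ and be nonzero at $t_0$. Therefore $A^0$ is multiplicity free with highest weights in $\mathbb N\omega$.

We claim that the subalgebra generated by the $V(\omega)$-component of $A^0$ contains the image of some $\mathcal F(\lambda)$ with $\lambda\neq0$. In the quadric case take $\lambda=\omega_n$, since $V(\omega_n)^{\otimes2}$ contains no $V(l\omega)$ with $l\ge2$.

In the other cases choose intertwiners $\delta:V\to V\otimes V$ and $\psi_0:V\otimes V\to V$ over $\mathcal O$ with $\psi_0\delta={\rm id}$. Let $e,f$ generate their weight spaces over $\mathcal O$. Scale the embedding of $V$ in the generic ladder $A$ so that $\psi=\psi_0$.

The tensor $w$ of Lemma 3.1 can be chosen over $\mathcal O$ with $w'\neq0$ at $t_0$. So $\gamma\in\mathcal O$, by (3.3). Equation (4.5) and the definition of $b_1$ give

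$$(p^2-p)\,y_1=\psi(\hat f),\qquad b_1e=\psi(\hat y_1),\qquad(p^2-1)\,b=\gamma\langle\hat f\rangle-p\,b_1 .$$

Thus $b\in\mathcal O$, and $a=-(p-1)b/p\in\mathcal O$.

By (A.2), $(c^{-1}-1)\delta=\varepsilon\delta$, where $\varepsilon=\pm q^{\kappa(\omega)/2}-1$ is a unit of $\mathcal O$. Composing (4.1) with $\delta$ gives $\varepsilon x=a\,\iota(\delta x)$ in $A$ for $x\in V$. Put $e'=\iota(\delta e)$ and $f'=\iota(\delta f)$. Then (4.2) becomes

$$K_{-2\omega}=1+\frac{a}{p\,\varepsilon^2}\,(f'e'-p\,e'f').$$

This relation is defined over $\mathcal O$, so it holds in $A^0$. The claim follows with $\lambda=\omega$.

By Note 5.1, the $V(\omega)$-component of $A^0$ generates an infinite-dimensional algebra. The bound on multiplicities forces $m(R)\subset V\oplus\mathbb C$. So the graded algebra for the word length is an infinite-dimensional quotient of $\mathcal C_\omega$ by a $U$-stable ideal, and must be $\mathcal C_\omega$ itself. Hence the highest vector of weight $\omega$ is not nilpotent, and $A^0$ is a ladder. This proves Theorem 5.1. Q.E.D.

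**Note 5.2:** The ideal $J_\omega$ is maximal. By Proposition 2.1, a larger proper ideal would meet the ladder nontrivially, and so would have finite codimension. Then $L$ would have the central character of a finite-dimensional simple module. By the Harish-Chandra theorem [4, 5], the torus element $q^{2(\lambda_0+\rho)}$ or $s\,q^{2\rho_M}$ would be Weyl conjugate to $z\,q^{2(\lambda+\rho)}$, with $z$ central in $G$ and $\lambda$ dominant integral. But $s$ is not central, and $\lambda_0+\rho$ is not regular integral because $J_0$ is maximal.

## 6 The Joseph ideals and their evaluation homomorphisms

From now on $\mathbf k=\mathbb C$, and $q$ is not a root of unity.

### 6.1 The classification

**Theorem 6.1:** *The completely prime primitive ideals $J$ of $U_q(\mathfrak g)$ with*

$$0<{\rm GKdim}\,U/J\le2h^\vee-2$$

*are the following.*

1. *In every type, the $|P/Q|$ twists of $J_\theta$. Their quotients have dimension $2h^\vee-2$.*
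2. *In types $B_n$, $F_4$ and $G_2$, the single ideal $J_{\theta_s}$. Its quotient has dimension $2n$, $16$ and $6$ respectively.*

*All these ideals are maximal.*

*Proof:* By Theorems 4.1, 4.2 and 5.1, the ideals of rank one are the twists of $J_\theta$ and $J_{\theta_s}$. They are completely prime by Proposition 2.1 and maximal by Note 5.2. Their dimensions follow from (3.1) and are listed in Table 1. The bound is exceeded only for $(C_n,\theta_s)$, $n\ge3$. It remains to show that every $J$ as in the statement has rank one.

Put $A=A_J$. Let $I$ be the union of the supports of its highest weights, which is nonempty by Note 2.2. Let $N(I)$ be the number of positive roots involving some $\alpha_i$ with $i\in I$.

**The case $N(I)\ge2h^\vee-3$.** Suppose that $J$ is not of rank one. Then $A$ has two highest vectors which either have non-proportional weights, or are independent of the same weight. In the second case we may assume that this weight is nonzero, by multiplying both by another highest vector.

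Their span $W$ satisfies $\dim W^l\ge l+1$. In the first case this is clear from the weights. In the second case, $\dim WX=\dim X$ for a finite-dimensional $X\ne0$ would give an eigenvector of the ratio of the two vectors, and hence a zero divisor. In both cases the spaces $W^l$ are independent, by their weights.

Let $x$ be a highest vector whose weight has support $I$. Then $x^l(W+\dots+W^l)$ contains at least $l^2/2$ independent highest vectors. Each generates a module of dimension at least ${\rm const}\cdot l^{N(I)}$. All these modules lie in the $2l$-th power of a fixed finite-dimensional submodule containing $1$. Hence ${\rm GKdim}\,A\ge N(I)+2>2h^\vee-2$, a contradiction.

**The remaining cases.** In types $B_2$, $C_n$, $E_8$, $F_4$ and $G_2$, every nonempty $I$ has $N(I)\ge2h^\vee-3$. For the other types we apply Note 2.2.

- In type $E_6$ take $\lambda=\omega_1$. Then $\omega_2$ or $\omega_1+\omega_6$ occurs in $A$, so $N(I)\ge21=2h^\vee-3$.
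- In type $E_7$ take $\lambda=\omega_1$. Then one of $\omega_1,2\omega_1,\omega_3,\omega_6$ occurs, so $N(I)\ge33=2h^\vee-3$.
- In types $B_n$ $(n\ge3)$ and $D_n$ take $\lambda=\omega_1$. Either $\theta$ occurs, which gives the inequality, or $1\in I$. Suppose $I$ strictly contains $\{1\}$. Using the smallest flag variety of $B_{n-1}$ or $D_{n-1}$, we get $N(I)\ge(2n-1)+(2n-3)$ or $N(I)\ge(2n-2)+(2n-5)$. These are at least $2h^\vee-3$, which is $4n-5$ or $4n-7$.

There remains $I=\{1\}$ in types $B_n$ and $D_n$. Take $\lambda=\omega_n$. In type $D_n$ no $V(l\omega_1)$ with $l>0$ occurs in $V(\omega_n)\otimes V(\omega_n)^*$, so this case is impossible.

In type $B_n$ only $V(\omega_1)$ occurs, and it occurs once. The invariants of $A$ are central in the primitive algebra $U/J$, so they are scalars by Dixmier's lemma. By (F2), $\mathcal F(\omega_n)$ generates $\mathcal F$. Thus $A$ is generated by one copy of $V(\omega_1)$, and $m(R)\subset\mathbb C$. Its graded algebra is then a quotient of $\mathcal C_{\omega_1}$, and $J$ has rank one. Q.E.D.

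### 6.2 Evaluation homomorphisms

Let $\hat{\mathfrak g}_\omega$ be the affine algebra obtained by adjoining to $\mathfrak g$ a simple root $\alpha_0$ with finite part $-\omega$. Thus

$$a_{i0}=-(\omega,\alpha_i^\vee),\qquad a_{0i}=-(\alpha_i,\omega^\vee),\qquad q_0=q^{(\omega,\omega)/2}.$$

Let $U_q'(\hat{\mathfrak g}_\omega)$ be its quantum affine algebra without derivation.

**Theorem 6.2:** *For every $\zeta\in\mathbb C^\times$ there is a homomorphism $U'_q(\hat{\mathfrak g}_\omega)\to U/J_\omega$ which fixes $E_i,F_i,K_i$ for $i\ne0$ and has*

$$E_0\mapsto\zeta f,\qquad F_0\mapsto\frac{\zeta^{-1}\,eK_\omega}{pa\,(q_0-q_0^{-1})},\qquad K_0\mapsto K_{-\omega}.$$

*Proof:* The relations with the $K_i$ hold by weights, and (4.2) is the relation for $[E_0,F_0]$. By (2.1), the equations $F_i\triangleright f=0$ and $E_i\triangleright e=0$ say that $[F_i,E_0]=0$ and $[E_i,F_0]=0$.

For $x$ of weight $\nu$ put $\tilde x=xK_\nu$. Then

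$$\widetilde{F_i\triangleright x}=F_i\tilde x-q^{(\nu,\alpha_i)}\tilde xF_i .$$

So $E_i^{1-a_{i0}}\triangleright f=0$ and $F_i^{1-a_{i0}}\triangleright e=0$ are the Serre relations linear in $E_0$ and in $F_0$. Only the two relations linear in $E_j$ and in $F_j$ remain.

Put $l=-a_{0j}\ge1$, so that $q^{(\alpha_j,\omega)}=q_0^l$. Let $x=E_j\triangleright f$ and $x'=F_j\triangleright e$. The weights $\pm(2\omega-\alpha_j)$ do not occur in degree at most one, so (A.3) holds for $fx$ and $x'e$ without lower terms. This gives

$$x=E_jf-q_0^{-l}fE_j,\qquad fx=q_0^{-l}xf,$$

$$\tilde x'=F_j\tilde e-q_0^{l}\,\tilde eF_j,\qquad\tilde x'\tilde e=q_0^{-l}\,\tilde e\tilde x'.$$

Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $f$. The first line says that $(\mathsf L-q_0^l\mathsf R)(\mathsf L-q_0^{-l}\mathsf R)$ kills $E_j$. The second says the same for $\tilde e$ and $F_j$. This operator divides the Serre operator $\prod_{k=0}^l(\mathsf L-q_0^{l-2k}\mathsf R)$. Q.E.D.

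**Note 6.1:** In the quadric case $y=0$ and $b=-p/h$. So (4.4) and (4.5) read $h\,ef=K+p$ and $h\,fe=p^2K+p$. With $Ke=p^2eK$ they give

$$f^2e^2-p^4e^2f^2=(p^4-1)\,p^2h^{-2}\,(K^2-1).$$

This has the form (4.2) for the weight $2\theta_s$. The proof of Theorem 6.2, applied to $e^2$ and $f^2$, therefore gives an evaluation homomorphism for $A_{2n}^{(2)}$ as well.

**Table 1: the ideals of rank one**

Step $\theta$: there are $|P/Q|$ ideals, and $\hat{\mathfrak g}_\theta$ is the untwisted affine algebra.

| $\mathfrak g$ | $B_n$ | $C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| GKdim | $4n-4$ | $2n$ | $4n-6$ | 22 | 34 | 58 | 16 | 6 |
| number | 2 | 2 | 4 | 3 | 2 | 1 | 1 | 1 |

Step $\theta_s$:

| $\mathfrak g$ | $\theta_s$ | $k$ | $M$ | compact form of $G/M$ | GKdim | number | affine type |
|---|---|---|---|---|---|---|---|
| $B_n$ | $\omega_1$ | $n$ | $D_n$ | $S^{2n}$ | $2n$ | 1 | $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ |
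| $C_n$ | $\omega_2$ | 1 | $C_1\times C_{n-1}$ | $\mathbb HP^{n-1}$ | $4n-4$ | 2 | $A_{2n-1}^{(2)}$ |
| $F_4$ | $\omega_4$ | 4 | $B_4$ | $\mathbb OP^2$ | 16 | 1 | $E_6^{(2)}$ |
| $G_2$ | $\omega_1$ | 1 | $A_2$ | $S^6$ | 6 | 1 | $D_4^{(3)}$ |

## A The braiding and the Cartan algebra

The following properties are standard [4, 5, 7]. For vectors $x,y$ of weights $\mu,\nu$,

$$c(x\otimes y)\in q^{(\mu,\nu)}y\otimes x+\sum_{\eta>0}U^+_\eta y\otimes U^-_{-\eta}x,$$

$$c^{-1}(x\otimes y)\in q^{-(\mu,\nu)}y\otimes x+\sum_{\eta>0}U^-_{-\eta}y\otimes U^+_{\eta}x.\tag{A.1}$$

The term of $c$ with $\eta=\alpha_i$ is a nonzero multiple of $E_iy\otimes F_ix$.

Put $\kappa(\lambda)=(\lambda,\lambda+2\rho)$. On $V(\nu)\subset V(\lambda)^{\otimes l}$ the full twist, which is $c^2$ for $l=2$, acts by

$$q^{\kappa(\nu)-l\kappa(\lambda)}.\tag{A.2}$$

The Cartan algebra is $\mathcal C_\omega=\bigoplus_{l\ge0}V(l\omega)$, with the projections onto the highest components as products. It is a subalgebra of the quantized function algebra of $G$, and hence a domain. On $V(l\omega)\otimes V(l'\omega)$ one has $m\circ c=q^{ll'(\omega,\omega)}m$. So for $x\in V(l\omega)$ of weight $\nu$, and highest and lowest vectors $e,f\in V(\omega)$,

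$$xe=q^{(\nu-l\omega,\omega)}ex,\qquad fx=q^{-(\nu+l\omega,\omega)}xf.\tag{A.3}$$

Finally, $\mathcal C_\omega=T(V(\omega))/(R)$, by Kostant's Casimir argument. On the degree $l$ part of the right side each elementary braiding acts by $q^{(\omega,\omega)}$. By (A.2), every constituent $V(\nu)$ then has $\kappa(\nu)=\kappa(l\omega)$. Since $\nu\le l\omega$, this forces $\nu=l\omega$.

## References

[1] A. Joseph, *The minimal orbit in a simple Lie algebra and its associated maximal ideal*, Ann. Sci. École Norm. Sup. 9 (1976) 1.

[2] D. Garfinkle, *A new construction of the Joseph ideal*, thesis, MIT (1982); W. T. Gan and G. Savin, *Uniqueness of Joseph ideal*, Math. Res. Lett. 11 (2004) 589.

[3] A. Braverman and A. Joseph, *The minimal realization from deformation theory*, J. Algebra 205 (1998) 13.

[4] A. Joseph and G. Letzter, J. Algebra 153 (1992) 289, and Amer. J. Math. 116 (1994) 127; A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer (1995).

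[5] C. Voigt and R. Yuncken, *Complex Semisimple Quantum Groups and Representation Theory*, Lecture Notes in Math. 2264 (2020).

[6] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press (1995).

[7] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc. (1996).

[8] V. G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990) 321.

[9] C. De Concini and V. G. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92 (1990) 471.

[10] V. Futorny and X. Liu, *Dimension growth and Gelfand–Kirillov dimension of representations of quantum groups*, arXiv:2512.14385.

[11] A. Mudrov, *Vector bundles on quantum conjugacy classes*, arXiv:2201.04568; A. Baranov, A. Mudrov and V. Ostapenko, *Quantum exceptional group $G_2$ and its semisimple conjugacy classes*, Algebr. Represent. Theory 23 (2020).

[12] M. Jimbo, Lett. Math. Phys. 11 (1986) 247.

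[13] T. Hayashi, Commun. Math. Phys. 127 (1990) 129.

[14] A. Kuniba and M. Okado, arXiv:1311.4258; J.-H. Kwon, S.-M. Lee and M. Okado, arXiv:2304.06215.

[15] *Quantum integrable systems on minimal nilpotent orbits*, arXiv:2612.33481, Section 7.

[16] M. Krämer, *Sphärische Untergruppen in kompakten zusammenhängenden Liegruppen*, Compositio Math. 38 (1979) 129.
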